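# A short proof of the classification of interpretable fields in V-minimal, T-convex and P-minimal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halevi, Hasson and Peterzil proved that an infinite field interpretable in a V-minimal, power-bounded $T$-convex or P-minimal valued field is definably isomorphic to a finite extension of the valued field or of its residue field. We give a short proof of the full theorem. The main new step shows that a zero-dimensional interpretable field is internal to $\mathcal O/\{x:v(x)>\varepsilon\}$ for every $\varepsilon>0$. In the P-minimal case this is already a contradiction. In the other cases, taking $\varepsilon$ infinitesimal leads to internality to the residue field.

## 1. Introduction

Let $(K,v,\dots)$ be an expansion of a non-trivially valued field of characteristic $0$, with valuation ring $\mathcal O$, residue field $k$ and value group $\Gamma$.

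**Theorem** (Halevi–Hasson–Peterzil [HHP, Theorem 1]). *Suppose that $K$ is dp-minimal, and let $F$ be an infinite field interpretable in $K$.*

1. *If $K$ is V-minimal, then $F$ is definably isomorphic to $K$ or $k$.*
2. *If $K$ is power-bounded $T$-convex, then $F$ is definably isomorphic to $K$, $K(\sqrt{-1})$, $k$ or $k(\sqrt{-1})$.*
3. *If $K$ is P-minimal and definable functions are generically differentiable, then $F$ is definably isomorphic to a finite extension of $K$.*

**Previous results.** Pillay [Pi] classified the fields definable in $\mathbb Q_p$ and asked about interpretable ones. Hrushovski and Rideau-Kikuchi [HR] classified the fields interpretable in pure algebraically closed valued fields. After [HHP], Johnson [J3] showed that the differentiability hypothesis in (3) always holds. Acosta López and Hasson [AH] classified the fields definable, without quotients, in 1-h-minimal fields.

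To my knowledge, the only existing proof of the full theorem is that of [HHP]. It reduces the problem to the four sorts $K$, $k$, $\Gamma$ and $K/\mathcal O$. It develops local analysis in dp-minimal uniform structures without exchange, and constructs a type-definable infinitesimal subgroup of $F$. To exclude $K/\mathcal O$, it proves that definable functions on that sort are locally affine, using a domination theorem, lifts to $K$, the Jacobian property and second-order Taylor estimates.

**What is new.** The contribution is the proof, which needs none of that machinery and quotes no result of [HHP]. It splits according to the dimension of $F$.

- If $\dim F>0$, one chart and a dimension count suffice to embed $F$ in a matrix ring over $K$ (§4).
- If $\dim F=0$, an induction on radii shows that $F$ is internal to $\mathcal O/\{x:v(x)>\varepsilon\}$ for every $\varepsilon>0$ (§5). This argument is the same in all three cases, and it finishes (3).
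- In cases (1) and (2), definable images of these rings in $\Gamma$ have length $O(\varepsilon)$. So every definable map $F\to\Gamma$ has finite image, and internality to $k$ follows (§6).

**Borrowed ideas.** The difference-quotient trick in Lemma 2 is standard for fields of finite dp-rank; see [DG, J1]. Differentiating multiplication to embed a field in a matrix ring is the method of [OPP], and composing with generic translations is a device of Maříková [Ma]. Both are used in [HHP]. From [HHP] I also take the use of maximal balls, the use of uniform finiteness in the P-minimal case, and the statement of the elementary Lemma 6. The words "foreign" and "internal" are adapted from stability theory.

## 2. Conventions and background

From now on, *definable* means definable with parameters in $K^{\mathrm{eq}}$. For a fixed formula and degree, the existence of an isomorphism as in the Theorem is a first-order statement. So we may assume that $K$ is a monster model and that $F$ is $\emptyset$-definable.

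The *open ball of radius $\gamma$* around $a$ is $B(a,\gamma)=\{x:v(x-a)>\gamma\}$. Closed balls are defined with $\geq$. Note that a smaller radius gives a larger ball. For $\varepsilon\geq0$ in $\Gamma$, put
$$R_\varepsilon=\mathcal O/B(0,\varepsilon),\qquad\text{so that } R_0=k.$$
An affine change of variable gives:

$(*)$ A closed ball of radius $\gamma-\varepsilon$ is the union of a definable family of open balls of radius $\gamma$, indexed by $R_\varepsilon$.

We use the following standard facts.

**(F1) Dp-rank** [KOU; Si, §4.2]. Every definable set $Y$ has finite dp-rank $\operatorname{dp}(Y)$, which is positive if $Y$ is infinite. The rank is monotone under definable injections, and $\operatorname{dp}(Y\times Y)=2\operatorname{dp}(Y)$.

**(F2) Dimension.** Algebraic closure in $K$ has the exchange property. A definable subset of $K^n$ has acl-dimension $n$ if and only if it has non-empty interior.

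**(F3) Generic differentiability.** For a definable map from an open subset of $K^n$ to $K^m$, the set of points where it is not differentiable has empty interior.

In case (3), (F2) is proved in [HM] and (F3) is the hypothesis. In cases (1) and (2), $K$ is 1-h-minimal [CHR, 6.3.4, 6.4.2], and these facts are [CHR, 5.3.4, 5.3.5, 5.1.5]. Differentiability means first-order approximation by a $K$-linear map, and the usual chain rule holds.

**(F4) Definable completeness.** Every non-empty definable subset of $\Gamma$ that is bounded below has an infimum. In case (3) this holds because such sets are Presburger-definable. In cases (1) and (2) it follows from (F5).

**(F5) Definable sets in cases (1) and (2).**

- In case (1), definable subsets of $K$ are Boolean combinations of balls and points. The definable subsets of $k^n$ are those of the pure algebraically closed field $k$.
- In case (2), $\mathcal O$ is convex and definable subsets of $K$ are finite unions of convex sets. The definable subsets of $k^n$ are those of an o-minimal expansion of the real closed field $k$.
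- In both cases, the definable subsets of $\Gamma^n$ are those of an ordered vector space over an ordered field $\Lambda$ that does not depend on the model. Thus $\Gamma$ is o-minimal, and definable functions $\Gamma\to\Gamma$ are piecewise of the form $\gamma\mapsto\lambda\gamma+\mu$, with $\lambda\in\Lambda$ and $\mu\in\Gamma$.

In case (1) this follows from the definition of V-minimality [HK] and quantifier elimination for algebraically closed valued fields. For case (2), see [DL, 3.14] and [vdD, Theorems A and B].

**Dimension of imaginaries.** In any theory with exchange, the acl-dimension $\dim(a/A)$ extends to imaginary tuples $a$ and small imaginary parameter sets $A$ ([Ga, §3]; see also [J2, §2]). It has these properties:

- For a tuple $a$ from $K$, $\dim(a/A)$ is the least length of a subtuple $c$ with $a\in\operatorname{acl}(Ac)$.
- It takes values in $\mathbb N$, vanishes if $a\in\operatorname{acl}(A)$, and does not increase when $A$ grows.
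- It is additive: $\dim(ab/A)=\dim(a/Ab)+\dim(b/A)$.
- For a non-empty $A$-definable set $X$, the number $\dim X=\max_{a\in X}\dim(a/A)$ does not depend on $A$.

A point attaining this maximum is *generic* in $X$ over $A$. An infinite set, such as $\Gamma$, can have dimension $0$. From (F2) and (F3) we get:

**(G)** If $u$ is generic in $K^n$ over $A$, then $u$ is interior to every $A$-definable subset of $K^n$ containing it. Every $A$-definable partial map $K^n\to K^m$ defined at $u$ is differentiable at $u$.

Indeed, in each assertion the exceptional points form an $A$-definable set with empty interior.

## 3. Foreign or internal

Let $Y$ and $D$ be definable sets.

- $Y$ is **internal** to $D$ if some definable map sends a subset of some $D^m$ onto $Y$.
- $Y$ is **foreign** to $D$ if every definable family $(Y_d)_{d\in D}$ of finite, possibly empty, subsets of $Y$ has finite union.

By saturation, the members of such a family have bounded size.

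**Lemma 1.**

(a) *If $Y$ is foreign to $D$, then it is foreign to every set internal to $D$.*

(b) *The union of a definable family of finite subsets of $\Gamma$ indexed by $D$ is covered by the images of finitely many definable maps $D\to\Gamma$.*

(c) *If $Y$ is $\Gamma$ or a definable field, and $Y$ is not foreign to $D$, then some definable map $D\to Y$ has infinite image.*

*Proof.* (a) For a family indexed by $D^m$, take the union one coordinate at a time. A family indexed by a set internal to $D$ can be pulled back to a subset of $D^m$ and extended by empty sets.

(b) Let the $i$-th map send $d$ to the $i$-th smallest element of $Y_d$, or to $0$ if there is none.

(c) For $\Gamma$, use (b). For a field, take a family $(Y_d)$ of finite sets with infinite union. There are infinitely many distinct polynomials $\prod_{y\in Y_d}(T-y)$, and they have bounded degree. So some coefficient takes infinitely many values as $d$ varies. ∎

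**Lemma 2.** *Let $L$ be an infinite definable field.*

(a) *If $L$ is not foreign to $D$, then $L$ is internal to $D$.*

(b) *In any definable family $(S_t)$ of subsets of $L$, the finite members have bounded size.*

*Proof.* (a) By Lemma 1(c), some infinite definable $Y\subseteq L$ is internal to $D$. Choose such a $Y$ of maximal dp-rank. For each $a\in L$, the set $aY+Y$ is internal to $D$, so
$$\operatorname{dp}(aY+Y)\le \operatorname{dp}(Y)<\operatorname{dp}(Y\times Y).$$
Hence $(x,y)\mapsto ax+y$ is not injective on $Y\times Y$. This gives $a=(y'-y)/(x-x')$ for some $x,x',y,y'\in Y$ with $x\neq x'$. So $L$ is internal to $Y$, and therefore to $D$.

(b) For each $m$ and each formula $\varphi$, consider the statement "no instance of $\varphi$ defines a map from a subset of $S_t^m$ onto $L$". It is first-order in $t$, and it holds whenever $S_t$ is finite. If the finite $S_t$ had unbounded size, saturation would give an infinite $S_t$ satisfying all these statements. But $L$ is not foreign to an infinite subset of itself, so this contradicts (a). ∎

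## 4. Positive dimension

**Proposition 3.** *If $n=\dim F>0$, then $F$ is definably isomorphic to a finite extension of $K$.*

*Proof.* **Step 1: some non-empty open subset of $K^n$ injects definably into $F$.**

Take $e$ generic in $F$, and $a\in K^m$ with $e\in\operatorname{dcl}(a)$. Let $c$ be a subtuple of $a$ of length $\dim(a/e)$ with $a\in\operatorname{acl}(ce)$. The coordinates of $c$ are independent, so
$$\dim(a/c)=\dim(a)-\dim(a/e)=n.$$
Let $u$ be a subtuple of $a$ of length $n$ with $a\in\operatorname{acl}(cu)$. It is generic in $K^n$ over $c$.

Choose a product of open balls $B\ni a$ that contains no other conjugate of $a$ over $ce$ or over $cu$. Let $b\in K^{\mathrm{eq}}$ be its code. Then $e$, $a$ and $u$ are interdefinable over $bc$.

We have $B=\prod_i B(x_i,v(y_i))$ for all $(x,y)$ in a non-empty open subset of $K^{2m}$. Taking such an $(x,y)$ generic over $b$ gives $\dim(b)=\dim(x,y)-\dim(x,y/b)=0$. By additivity, $u$ is still generic over $bc$. Interdefinability gives a $bc$-definable partial injection $K^n\to F$ sending $u$ to $e$. By (G), its domain contains a definable open set $U\neq\emptyset$.

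Name the parameters involved, and identify $U$ with its image in $F$. In Steps 2 and 3, **sums and products are those of $F$**, while topology and derivatives come from $U\subseteq K^n$. Call a map $U^l\to F$ *regular* at a point if it sends a neighbourhood of that point into $U$ and is differentiable at the point. Regularity is preserved by composition.

**Step 2: let $a\in F^l$, and let $(u,w)$ be generic in $U^l\times U$ over $a$. Then the map**
$$h(s)=w+\sum_{i=1}^l a_i(s_i-u_i)$$
**is regular at $u$.**

Put $b=w-\sum a_iu_i\in F$. The tuples $(u,w)$ and $(u,b)$ are interdefinable over $a$, so
$$(l+1)n=\dim(u/a,b)+\dim(b/a)\le\dim(u/a,b)+n.$$
Thus $u$ is generic in $K^{ln}$ over $a,b$. The map $h$ is definable over $a,b$, and $h(u)=w\in U$. Now apply (G) to the restriction of $h$ to $h^{-1}(U)$.

**Step 3: regularity at a fixed point.** Fix a generic $o\in U$. For $a\in F$, put
$$\lambda_a(s)=o+a(s-o),\qquad P(s_1,s_2)=s_1+s_2-o.$$
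Then
$$\lambda_{a+b}=P\circ(\lambda_a,\lambda_b),\qquad \lambda_{ab}=\lambda_a\circ\lambda_b,\qquad\lambda_1=\mathrm{id}.\tag{$\dagger$}$$

First, $P$ is regular at $(o,o)$. To see this, take $(u_1,u_2)$ generic in $U^2$ over $o$. Then $P$ consists of the two maps $s_i\mapsto u_i+(s_i-o)$ followed by $(s_1,s_2)\mapsto o+(s_1-u_1)+(s_2-u_2)$. Step 2 applies to all three.

Next, if $o$ is generic over $a$, then $\lambda_a$ is regular at $o$. Take $w$ generic in $U$ over $a,o$. Then $\lambda_a$ is $s\mapsto w+a(s-o)$ followed by $s\mapsto o+(s-w)$, and Step 2 applies to both.

Finally, let $a\in F$ be arbitrary, and take $c$ generic in $F$ over $a,o$. Both $c$ and $a-c$ are generic over $o$, so by additivity $o$ is generic over each of them. Hence $\lambda_a=P\circ(\lambda_c,\lambda_{a-c})$ is regular at $o$.

**Step 4: differentiation.** Define $\rho:F\to M_n(K)$ by $\rho(a)=D\lambda_a(o)$. Since $P(s,o)=P(o,s)=s$, the derivative of $P$ at $(o,o)$ is the block matrix $(I\ \ I)$. By $(\dagger)$ and the chain rule, $\rho$ is a definable unital ring homomorphism. It is injective because $F$ is a field and $n>0$.

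The set $K_0=\{t\in K:tI\in\rho(F)\}$ is a definable subfield of $K$. It is infinite, as the characteristic is $0$, so by (F2) and translation it contains a ball around $0$. Every element of $K$ is a quotient of two elements of that ball. Hence $K_0=K$, and the field $\rho(F)$ is a $K$-subalgebra of $M_n(K)$. It is therefore a finite extension of $K$. ∎

## 5. Dimension zero: internality to every $R_\varepsilon$

**Lemma 4.** *If $\dim F=0$, there is a definable map $f:K\to F$ that has infinite image and is locally constant outside a finite set.*

*Proof.* The field $F$ is internal to $K$ and is not foreign to itself. By Lemma 1(a) it is not foreign to $K$, so Lemma 1(c) gives a definable $f:K\to F$ with infinite image.

Say $f$ is definable over $A$. If $x\notin\operatorname{acl}(A)$, then
$$\dim(x/A,f(x))=\dim(x/A)-\dim(f(x)/A)=1,$$
so by (G), $x$ is interior to its fibre. The definable set of points where $f$ is not locally constant therefore lies in $\operatorname{acl}(A)$, and is finite. ∎

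**Proposition 5.** *If $\dim F=0$, then $F$ is internal to $R_\varepsilon$ for every $\varepsilon>0$.*

*Proof.* Suppose this fails for some $\varepsilon>0$. By Lemma 2(a), $F$ is foreign to $R_\varepsilon$. Take $f$ from Lemma 4, and put
$$S_\gamma(a,\delta)=\{f(x): x\in B(a,\delta)\text{ and } f \text{ is constant on } B(x,\gamma)\}.$$
By Lemma 2(b), there is one integer $N$ bounding the size of all the finite sets $S_\gamma(a,\delta)$. Hence, for each $\gamma$, the set
$$G_\gamma=\{\delta\in\Gamma: S_\gamma(a,\delta)\text{ is finite for all }a\in K\}$$
is definable. It contains $\gamma$, because $S_\gamma(a,\gamma)$ has at most one element.

If $\delta\in G_\gamma$, then $\delta-\varepsilon\in G_\gamma$. Indeed, by $(*)$, each $S_\gamma(a,\delta-\varepsilon)$ is covered by a definable family of finite sets $S_\gamma(a',\delta)$ indexed by $R_\varepsilon$, and $F$ is foreign to $R_\varepsilon$. So $G_\gamma$ has no infimum. By (F4), it is unbounded below.

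Choose $N+1$ points at which $f$ is locally constant and takes distinct values. Take $\gamma$ so large that $f$ is constant on the open ball of radius $\gamma$ around each of them. Then take $\delta\in G_\gamma$ so small that all the points lie in $B(0,\delta)$. The set $S_\gamma(0,\delta)$ is finite and has more than $N$ elements, a contradiction. ∎

**Proof of part (3) of the Theorem.** Here $k$ is finite and $\Gamma$ has a least positive element $\varepsilon$, so $R_\varepsilon$ is finite. The infinite field $F$ cannot be internal to it. By Proposition 5, $\dim F>0$, and Proposition 3 applies. ∎

## 6. Dimension zero: passing to the residue field

From now on we are in case (1) or (2).

It is well known that **$k$ and $\Gamma$ are foreign to each other**. Here is a quick derivation. An ordered vector space interprets no infinite field, so by (F5) $k$ is not internal to $\Gamma$. By Lemma 2(a), $k$ is foreign to $\Gamma$. Now consider a definable map $k\to\Gamma$. It has only finitely many infinite fibres, since $k$ is strongly minimal or o-minimal. Its finite fibres have finite union, since $k$ is foreign to $\Gamma$. So its image is finite, and Lemma 1(c) shows that $\Gamma$ is foreign to $k$.

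**Lemma 6.** *If a definable set $X\subseteq K$ contains no open ball of radius $<\gamma$, then $X$ is covered by finitely many closed balls of radius $\gamma$.*

*Proof.* In case (1), write $X$ as a Boolean combination of balls and points $b_1,\dots,b_s$, and pick $c_i\in b_i$. Suppose some $x\in X$ has $\beta=\max_i v(x-c_i)<\gamma$. Then $B(x,\beta)$ contains no $c_i$, so it is contained in or disjoint from each $b_i$. Hence it lies in $X$, a contradiction. So the closed balls of radius $\gamma$ around the $c_i$ cover $X$.

In case (2), we may assume that $X$ is convex. For $x<y$ in $X$, the ball $B(\frac{x+y}2,v(x-y))$ is convex and contains neither $x$ nor $y$. So it lies in $X$, which forces $v(x-y)\geq\gamma$. ∎

For a definable map $f:K\to Y$, put
$$r_f(x)=\inf\{\gamma: f\text{ is constant on }B(x,\gamma)\}\in\Gamma\cup\{\pm\infty\},$$
$$V_f(\gamma)=\{f(x):r_f(x)=\gamma\}\qquad(\gamma\in\Gamma).$$
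If $r_f(x)=\gamma\in\Gamma$, then $f$ is constant on $B(x,\gamma)$, since this ball is the union of the $B(x,\gamma')$ with $\gamma'>\gamma$.

The next lemma will be used twice, first with $Y=\Gamma$ and then with $Y=F$.

**Lemma 7.** *Suppose that $Y$ is foreign to $k$, and that at least one of $k$ and $\Gamma$ is foreign to $Y$. Then $V_f(\gamma)$ is finite for every definable $f:K\to Y$ and every $\gamma\in\Gamma$.*

*Proof.* Let $X=r_f^{-1}(\gamma)$, and let $X_y=X\cap f^{-1}(y)$ for $y\in Y$. By the definition of $r_f$, no $X_y$ contains an open ball of radius $<\gamma$. By Lemma 6, each $X_y$ is covered by finitely many closed balls of radius $\gamma$.

Suppose that $X$ contains a ball $B(c,\beta)$ with $\beta<\gamma$. Choose $t\in K$ with $\beta<v(t)<\gamma$. Consider the following maps, defined on subsets of $X$:
$$x\mapsto v(x-c)\in\Gamma\quad\text{for }\beta<v(x-c)<\gamma,$$
$$x\mapsto\operatorname{res}\big((x-c)/t\big)\in k\quad\text{for }x\in c+t\mathcal O.$$
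Each has infinite image. Each is constant on closed balls of radius $\gamma$, so takes finitely many values on each $X_y$. Thus neither $\Gamma$ nor $k$ is foreign to $Y$, a contradiction.

By Lemma 6, $X$ is therefore covered by finitely many closed balls of radius $\gamma$. By $(*)$, each of these is the union of a family of open balls of radius $\gamma$ indexed by $k$. On each such open ball, $f|_X$ takes at most one value. Since $Y$ is foreign to $k$, the set $f(X)=V_f(\gamma)$ is finite. ∎

For $\varepsilon>0$, let
$$\Delta_\varepsilon=\{\delta\in\Gamma:|\delta|\le\lambda\varepsilon\text{ for some }\lambda\in\Lambda\}.$$
This is a convex $\Lambda$-subspace of $\Gamma$, and it is proper by saturation. An interval $(\alpha,\alpha+\ell)$ with $\ell\notin\Delta_\varepsilon$ meets infinitely many cosets of $\Delta_\varepsilon$, namely those of $\alpha+\ell/j$ for $j=2,3,\dots$.

**Lemma 8.** *The image of any definable map $g:R_\varepsilon^m\to\Gamma$ meets only finitely many cosets of $\Delta_\varepsilon$.*

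*Proof.* We use induction on $m$. For $m=1$, define $f:K\to\Gamma$ by pulling $g$ back to $\mathcal O$ and setting $f=0$ outside $\mathcal O$. Then $r_f\le\varepsilon$ everywhere. If $r_f(x)<0$, then $f(x)=0$, because no ball of negative radius lies in $\mathcal O$. Therefore
$$g(R_\varepsilon)\subseteq\{0\}\cup\bigcup_{0\le\gamma\le\varepsilon}V_f(\gamma).$$
Each $V_f(\gamma)$ is finite, by Lemma 7 with $Y=\Gamma$. By Lemma 1(b), their union is covered by the images of finitely many definable maps $[0,\varepsilon]\to\Gamma$. By (F5), each such map has finitely many pieces of the form $\gamma\mapsto\lambda\gamma+\mu$. Such a piece takes its values in $\mu+\Delta_\varepsilon$.

For $m>1$ and $d\in R_\varepsilon$, put $Z_d=g(\{d\}\times R_\varepsilon^{m-1})$. This is a finite union of points and intervals, and by induction it meets only finitely many cosets. So each of its convex components is bounded, with length in $\Delta_\varepsilon$. Hence every coset that meets $Z_d$ also meets its finite boundary $\partial Z_d$. By Lemma 1(b) and the case $m=1$, the union $\bigcup_d\partial Z_d$ meets only finitely many cosets. ∎

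**Proposition 9.** *If $\dim F=0$, then $F$ is internal to $k$.*

*Proof.* We first show that $\Gamma$ is foreign to $F$. Otherwise, by Lemma 1(c) and o-minimality, the image of some definable map $F\to\Gamma$ contains an interval of length $\ell>0$. By saturation, choose $\varepsilon>0$ with $\lambda\varepsilon<\ell$ for all $\lambda\in\Lambda$. By Proposition 5, this interval lies in the image of a definable map $R_\varepsilon^m\to\Gamma$. Since $\ell\notin\Delta_\varepsilon$, this contradicts Lemma 8.

Now suppose that $F$ is not internal to $k$. Then it is foreign to $k$, by Lemma 2(a). Take $f:K\to F$ from Lemma 4. By Lemma 7 with $Y=F$, every $V_f(\gamma)$ is finite.

On the other hand, $E=\bigcup_{\gamma\in\Gamma}V_f(\gamma)$ is infinite. Indeed, $r_f$ never equals $-\infty$, since $f$ is not constant, and it equals $+\infty$ at only finitely many points.

For $e\in E$, the set $\{\gamma:e\in V_f(\gamma)\}$ is a non-empty finite union of points and intervals. Choose an element $\sigma(e)$ of it definably in $e$, using endpoints and midpoints as usual in an o-minimal group. The map $\sigma:E\to\Gamma$ has finite fibres, so its image is infinite. This contradicts the fact that $\Gamma$ is foreign to $F$. ∎

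**Proof of parts (1) and (2) of the Theorem.** If $\dim F>0$, apply Proposition 3 and recall that $K$ is algebraically closed in case (1) and real closed in case (2).

If $\dim F=0$, Proposition 9 gives a definable surjection from a subset of some $k^m$ onto $F$. Pull back equality, addition and multiplication along it. By (F5), this interprets $F$ in $k$, which is a pure algebraically closed field in case (1) and an o-minimal expansion of a real closed field in case (2). Both structures eliminate imaginaries, so $F$ is definably isomorphic to a field definable in $k$.

We finish with two classical theorems. An infinite field definable in a pure algebraically closed field $k$ is definably isomorphic to $k$ [Po]. An infinite field definable in an o-minimal expansion of a real closed field $k$ is definably isomorphic to $k$ or $k(\sqrt{-1})$ [OPP]. ∎

**Remark.** Proposition 3 uses only characteristic $0$, (F2) and (F3), and not dp-minimality. These hold in every 1-h-minimal field, by [CHR] and [CHRV, Proposition 3.1.1]. So Proposition 3 also extends the classification of definable fields in [AH] to all interpretable fields of positive dimension.

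## References

[AH] J. P. Acosta López and A. Hasson, *On groups and fields definable in 1-h-minimal fields*, arXiv:2303.01127.

[CHR] R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022).

[CHRV] R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen, *Hensel minimality II: mixed characteristic and a diophantine application*, Forum Math. Sigma 11 (2023).

[DG] A. Dolich and J. Goodrick, *Strong theories of ordered Abelian groups*, Fund. Math. 236 (2017).

[DL] L. van den Dries and A. H. Lewenberg, *T-convexity and tame extensions*, J. Symbolic Logic 60 (1995).

[vdD] L. van den Dries, *T-convexity and tame extensions II*, J. Symbolic Logic 62 (1997).

[Ga] J. Gagelman, *Stability in geometric theories*, Ann. Pure Appl. Logic 132 (2005).

[HHP] Y. Halevi, A. Hasson and Y. Peterzil, *Interpretable fields in various valued fields*, Adv. Math. 404 (2022); arXiv:2109.00569.

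[HK] E. Hrushovski and D. Kazhdan, *Integration in valued fields*, in Algebraic Geometry and Number Theory, Progr. Math. 253, Birkhäuser, 2006.

[HM] D. Haskell and D. Macpherson, *A version of o-minimality for the p-adics*, J. Symbolic Logic 62 (1997).

[HR] E. Hrushovski and S. Rideau-Kikuchi, *Valued fields, metastable groups*, Selecta Math. 25 (2019).

[J1] W. Johnson, *On dp-minimal fields*, arXiv:1507.02745.

[J2] W. Johnson, *Topologizing interpretable groups in p-adically closed fields*, arXiv:2205.00749.

[J3] W. Johnson, *Generic differentiability and P-minimal groups*, arXiv:2404.17234.

[KOU] I. Kaplan, A. Onshuus and A. Usvyatsov, *Additivity of the dp-rank*, Trans. Amer. Math. Soc. 365 (2013).

[Ma] J. Maříková, *Type-definable and invariant groups in o-minimal structures*, J. Symbolic Logic 72 (2007).

[OPP] M. Otero, Y. Peterzil and A. Pillay, *On groups and rings definable in o-minimal expansions of real closed fields*, Bull. London Math. Soc. 28 (1996).

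[Pi] A. Pillay, *On fields definable in $\mathbb Q_p$*, Arch. Math. Logic 29 (1989).

[Po] B. Poizat, *Stable Groups*, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001, Chapter 4.

[Si] P. Simon, *A Guide to NIP Theories*, Lecture Notes in Logic 44, Cambridge Univ. Press, 2015.
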